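# How many errors can a random oracle tolerate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\varepsilon\ge 0$ we determine which sets are computable from all sequences that differ from some Martin-Löf random sequence on a set of upper density at most $\varepsilon$. The answer was previously known for $\varepsilon=0$. For $\varepsilon<1/4$ it is an explicit initial segment of the Greenberg–Miller–Nies hierarchy of $K$-trivial sets. For $\varepsilon\ge1/4$ only the computable sets remain, which answers a question of Hirschfeldt, Jockusch, Kuyper and Schupp. We also solve the problem for Chaitin's $\Omega$. Although $\Omega$ is an optimal oracle at $\varepsilon=0$, it is not optimal for any $0<\varepsilon<1/4$.

## 1. Introduction

"Random" means Martin-Löf random. Put
$$d_n(X,Y)=|\{i<n:X(i)\ne Y(i)\}|,\qquad d(X,Y)=\limsup_n d_n(X,Y)/n,$$
$$\mathcal I_\varepsilon(X)=\{A: A\le_T D\text{ for every }D\text{ with }d(D,X)\le\varepsilon\}.$$
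Thus $\mathcal I_0(X)$ is the class $X^{\mathfrak c}$ of sets computable from every coarse description of $X$.

Fix a computable, strictly increasing sequence of rationals $\Omega_s\in(0,1)$ converging to Chaitin's $\Omega$. For rational $p\in(0,1)$, let $\mathcal B_p$ be the class of sets $A$ with a computable approximation $(A_s)$ such that
$$\sum_s(\Omega_s-\Omega_{x_s})^p<\infty .$$
Here $x_s$ is the least $x<s$ with $A_{s-1}(x)\ne A_s(x)$, and the term is $0$ if there is no such $x$. Write $\mathcal B_{<q}=\bigcup_{p<q}\mathcal B_p$. Logarithms are binary, and $h$ is the binary entropy function.

### Previous results

The main theorem of Hirschfeldt, Jockusch, Kuyper and Schupp [HJKS, Theorem 3.2] says that if $X$ is random, then every member of $\mathcal I_0(X)$ is $K$-trivial. They also show that for each random $X\le_T\emptyset'$, some noncomputable c.e. set lies in $\mathcal I_\varepsilon(X)$ for all $\varepsilon<1/4$ (Corollary 3.10). They ask whether the bound $1/4$ can be increased (Question 6.1).

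The strongest later result I know is due to Greenberg, Miller and Nies [GMN]. They show that the $\mathcal B_p$ form a strictly increasing hierarchy of ideals of $K$-trivial sets, and that
$$\bigcup_{X\text{ random}}\mathcal I_0(X)=\mathcal I_0(\Omega)=\bigcup_{\varepsilon>0}\mathcal I_\varepsilon(\Omega)=\mathcal B_{<1}.$$
They also identify $\mathcal B_{k/n}$ with the sets computable from any $k$ of the $n$ columns of some random sequence. Replacing columns by zeros then gives $\mathcal I_\varepsilon(X)\subseteq\mathcal B_{1-2\varepsilon}$ for random $X$ and rational $0<\varepsilon<1/2$.

### New results

For $0\le\gamma<1/2$ define
$$\lambda(\gamma)=\sup_{0\le r<1/2-\gamma}\ \frac{1-h(r+\gamma)}{1-h(r)}.$$

**Theorem.**

**(a)** If $\varepsilon\ge1/4$ and $X$ is random, then every member of $\mathcal I_\varepsilon(X)$ is computable.

**(b)** If $0\le\varepsilon<1/4$, then $\displaystyle\bigcup_{X\text{ random}}\mathcal I_\varepsilon(X)=\mathcal B_{<\lambda(2\varepsilon)}$.

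**(c)** If $0\le\varepsilon<1/4$, then $\mathcal I_\varepsilon(\Omega)=\mathcal B_{<1-h(2\varepsilon)}$.

The case $\varepsilon=0$ is the theorem of [GMN]. The inclusion $\supseteq$ in (c) is essentially their Hamming-ball counting argument. The new results are (a) and, for $\varepsilon>0$, both inclusions in (b) and the inclusion $\subseteq$ in (c).

We record three properties of $\lambda$.

- We have $\lambda(0)=1$. For $\gamma>0$ the supremum is attained, so $\lambda$ is strictly decreasing.
- We have $\lambda(\gamma)\le(1-h(\gamma))/(1-h(1/2-\gamma))$ for $\gamma>0$, so $\lambda(\gamma)\to0$ as $\gamma\to1/2$.
- For $0<\gamma<1/2$ we have $\lambda(\gamma)>1-h(\gamma)$. Indeed, as $r\downarrow0$ the numerator is $1-h(\gamma)-O(r)$, while $h(r)/r\to\infty$.

These properties and the strictness of the hierarchy give the following.

**Corollary.**

1. The bound $1/4$ in [HJKS] cannot be increased for any random sequence. Even "$<1/4$" cannot be replaced by "$\le1/4$".
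2. For every $0<\varepsilon<1/4$ there is a random $X$ with $\mathcal I_\varepsilon(X)\not\subseteq\mathcal I_\varepsilon(\Omega)$.
3. A set lies in $\bigcap_{\varepsilon<1/4}\mathcal I_\varepsilon(X)$ for some random $X$ if and only if it lies in $\bigcap_{p>0}\mathcal B_p$.

Section 3 shows that tolerating errors of density $\varepsilon$ forces correct computations to exist throughout a neighbourhood of radius greater than $2\varepsilon$. This gives (a). Section 4 constructs optimal oracles from covering codes. Section 5 proves an isoperimetric inequality that survives the deletion of oracles giving wrong answers. Section 6 uses it to prove the upper bounds.

## 2. Preliminaries

Let $\mu$ be the uniform measure, $[\tau]$ the cylinder above $\tau$, and $\mu(U\mid\tau)=2^{|\tau|}\mu(U\cap[\tau])$. We identify a set of strings of equal length with the clopen class it generates. Put
$$N_\delta(X)=\{Y:\forall n\ \ d_n(X,Y)\le\delta n\}.$$
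For a string $\tau$, define $N_\delta(\tau)\subseteq2^{|\tau|}$ in the same way. These neighbourhoods are symmetric and satisfy the triangle inequality.

If $\delta$ is rational and $U$ is $\Sigma^0_1$, then $\{Y:N_\delta(Y)\cap U\neq\emptyset\}$ is $\Sigma^0_1$. By compactness, so is $\{Y:N_\delta(Y)\subseteq U\}$. Both statements are uniform and relativize.

To *truncate* $U\cap[\tau]$ at a rational $q$ means to stop enumerating it just before its relative measure would exceed $q$. Nothing is lost if $\mu(U\mid\tau)\le q$. A *Solovay test* is a uniformly $\Sigma^0_1$ sequence of classes with summable measures. A random sequence lies in only finitely many of its members.

We use the following published results.

- **(F1)** If $X$ is random and $A\in\mathcal I_0(X)$, then $A$ is $K$-trivial and $X$ is random relative to $A$ [HJKS, Theorem 3.2 and its proof].
- **(F2)** $\mathcal B_p$ is closed downward under $\le_T$ [GMN, §2].
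- **(F3)** Let $(V_n)$ be nested and uniformly $\Sigma^0_1$, with $\mu(V_n)=O((\Omega-\Omega_n)^p)$. Then every random member of $\bigcap_nV_n$ computes every member of $\mathcal B_p$ [BGKNT, Proposition 4.2; see also GMNT, §2].
- **(F4)** For every $K$-trivial $A$ there is a c.e. set $\hat A\ge_TA$ that is computable from every random sequence computing $A$ [GMNT, Theorem 3.1].
- **(F5)** If every member of a nonempty $\Pi^0_1(D)$ class computes $A$, then $A\le_TD$ (Jockusch–Soare). A set computable from a positive measure of oracles is computable (de Leeuw–Moore–Shannon–Shapiro, Sacks). See [DH].
- **(F6)** For $a\in[0,1/2]$, the function $u\mapsto h\big(a+(1-2a)h^{-1}(u)\big)$ is convex on $[0,1]$, where $h^{-1}$ takes values in $[0,1/2]$. This is Mrs. Gerber's Lemma [WZ].

We also use van Lambalgen's theorem [DH] and the inequalities of Azuma–Hoeffding and McDiarmid [McD]. The first lemma is Kučera's iteration argument [Ku].

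**Lemma 1.** Let $X$ be random. Let $O_\tau\subseteq[\tau]$ be uniformly $\Sigma^0_1$, with $X\in O_\tau$ for every $\tau\prec X$. Then $\mu(O_\tau\mid\tau)>1/2$ for infinitely many $\tau\prec X$.

*Proof.* Suppose this fails for all $\tau$ with $\tau_0\preceq\tau\prec X$. Truncate each $O_\tau$ at $1/2$, and generate the result by a uniformly c.e. prefix-free set $R_\tau$ of extensions of $\tau$. Put $R^0=\{\tau_0\}$ and $R^{m+1}=\bigcup_{\tau\in R^m}R_\tau$. The class generated by $R^m$ has measure at most $2^{-m}$ and contains $X$, a contradiction. ∎

**Lemma 2.** Let $|\tau|=j\ge1$ and $\eta>0$. Let $F,G\subseteq[\tau]$ be measurable, with $N_\eta(Y)\cap G=\emptyset$ for all $Y\in F$. Then $\mu(F\mid\tau)\,\mu(G\mid\tau)\le e^{-\eta^2j}$.

*Proof.* By inner regularity, assume that $F$ and $G$ are compact and nonempty. By compactness there is $m>j$ such that $Z{\restriction}m\notin N_\eta(Y{\restriction}m)$ for all $Y\in F$ and $Z\in G$. For $Z\in[\tau]$ let
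$$f(Z)=\min_{Y\in F}\sum_{j\le i<m}\frac{|Y(i)-Z(i)|}{i+1}.$$
The sum is at least $d_n(Y,Z)/n$ for each $1\le n\le m$. So $f=0$ on $F$ and $f>\eta$ on $G$.

Changing bit $i$ changes $f$ by at most $1/(i+1)$, and $\sum_{i\ge j}(i+1)^{-2}\le1/j$. Let $a$ be the mean of $f$ on $[\tau]$. McDiarmid's inequality gives
$$\mu(F\mid\tau)\le e^{-2ja^2},\qquad \mu(G\mid\tau)\le e^{-2j(\eta-a)_+^2},$$
where $x_+=\max(x,0)$. Finally, $a^2+(\eta-a)_+^2\ge\eta^2/2$. ∎

**Lemma 3.** Let $X$ be random relative to $A$, and let $\eta>0$ be rational. Let $E$ be a $\Sigma^0_1(A)$ class disjoint from $N_\eta(X)$. Then $\mu(E\mid X{\restriction}j)\le j^2e^{-\eta^2j}$ for all large $j$.

*Proof.* The class $P=\{Y:N_\eta(Y)\cap E=\emptyset\}$ is $\Pi^0_1(A)$ and contains $X$. For each $\tau\in2^j$, wait for a clopen approximation to $P\cap[\tau]$ of relative measure below $j^{-2}$. Put the first one found into the $j$th member of a test. This is a Solovay test relative to $A$, so $\mu(P\mid X{\restriction}j)\ge j^{-2}$ for large $j$. Apply Lemma 2. ∎

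## 3. Doubling the radius

**Lemma 4.** Let $X$ be random, $\varepsilon\ge0$ and $A\in\mathcal I_\varepsilon(X)$. There are rationals $\delta>2\varepsilon$ and $\eta>0$, and uniformly $\Sigma^0_1$ classes $U_{n,i}$ for $i\in\{0,1\}$, such that for all $n$,
$$N_\delta(X)\subseteq U_{n,A(n)},\qquad N_\eta(X)\cap U_{n,1-A(n)}=\emptyset .$$

*Proof.* **Step 1: a single functional.** This step adapts the finite-extension argument of [HJKS, Theorem 3.7].

A *condition* is a pair $(\sigma,a)$ with $a>\varepsilon$ rational and $d_{|\sigma|}(\sigma,X)\le a|\sigma|$. It determines the nonempty compact class
$$C(\sigma,a)=\{D\succ\sigma:\forall t\ge|\sigma|\ \ d_t(D,X)\le at\}.$$
A condition $(\tau,a')$ *extends* $(\sigma,a)$ if $a'\le a$ and $\sigma\preceq\tau\prec D$ for some $D\in C(\sigma,a)$. In that case $C(\tau,a')\subseteq C(\sigma,a)$. By copying $X$ for long enough, we can find extensions with $a'$ arbitrarily close to $\varepsilon$.

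There are a functional $\Phi$ and a condition $(\sigma_0,a)$ such that the class of every extension contains some $D$ with $\Phi^D=A$. Otherwise we could defeat the functionals one at a time, along a sequence of conditions whose second coordinates tend to $\varepsilon$. A point $D$ in the intersection of their classes would satisfy $d(D,X)\le\varepsilon$ and $A\not\le_TD$.

Fix an extension $(\sigma,a')$ of $(\sigma_0,a)$ with $a'<a$. Then:

(i) No $D\in C(\sigma,a)$ has $\Phi^D(n){\downarrow}\ne A(n)$ for any $n$.

(ii) The sequences $D$ with $\Phi^D=A$ are dense in $C(\sigma,a')$.

**Step 2: midpoints.** Fix a rational $\delta_0\in(2\varepsilon,2a')$. Choose $m\ge|\sigma|$ so that $|\sigma|+1+\delta_0t/2\le a't$ for all $t\ge m$. Let $Z^*$ denote $Z$ with its first $m$ bits replaced by $X{\restriction}m$.

Let $T_{n,i}$ be the class of all $Z$ for which some string $\rho\succeq\sigma$ satisfies
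$$\Phi^\rho(n){\downarrow}=i\quad\text{and}\quad d_t(\rho,Z^*)\le a't\ \text{ for }|\sigma|\le t\le|\rho|.$$
These classes are uniformly $\Sigma^0_1$. If $Z\in N_{a-a'}(X)$, then any such $\rho$ extends to a member of $C(\sigma,a)$. So (i) gives
$$N_{a-a'}(X)\cap T_{n,1-A(n)}=\emptyset.\tag{1}$$
We claim also that
$$\text{every finite variant }Z\text{ of }X\text{ in }N_{\delta_0}(X)\text{ belongs to }T_{n,A(n)}.\tag{2}$$

To see this, form a string $\tau\succeq\sigma$ that is long enough to include all positions where $Z^*$ and $X$ differ. After $\sigma$, let it copy $X$, except that it copies $Z^*$ at the first, third, fifth, … of these positions. By the choice of $m$, for $|\sigma|\le t\le|\tau|$,
$$d_t(\tau,Z^*)\le d_t(\tau,X)=d_{|\sigma|}(\sigma,X)+\lceil d_t(Z^*,X)/2\rceil\le a't.$$
By (ii), some $D\in C(\sigma,a')$ extends $\tau$ and has $\Phi^D=A$. Since $Z^*$ and $X$ agree beyond $|\tau|$, we have $d_t(D,Z^*)\le d_t(D,X)\le a't$ for all $t\ge|\sigma|$. This proves (2).

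**Step 3: from finite variants to the whole neighbourhood.** By (1), (F1) and Lemma 3, there is $j_0$ such that
$$\mu\Big(\bigcup_nT_{n,1-A(n)}\ \Big|\ X{\restriction}j\Big)\le1/2\qquad\text{for all }j\ge j_0.$$
Let $T'_{n,i}$ be the union of all $[z]$ with $|z|\ge j_0$ and $\mu(T_{n,i}\mid z)>1/2$. These classes are uniformly $\Sigma^0_1$, and $X\notin T'_{n,1-A(n)}$.

Fix $n$ and put
$$O_\tau=\{\tau Y: zY\in T_{n,A(n)}\text{ for all }z\in N_{\delta_0}(\tau)\}.$$
By (2), $X\in O_\tau$ whenever $\tau\prec X$. Lemma 1 gives $\tau\prec X$ with $|\tau|\ge j_0$ and $\mu(O_\tau\mid\tau)>1/2$. Then $[z]\subseteq T'_{n,A(n)}$ for every $z\in N_{\delta_0}(\tau)$. Hence $N_{\delta_0}(X)\subseteq T'_{n,A(n)}$.

Finally, choose a rational $\eta>0$ with $\delta=\delta_0-\eta>2\varepsilon$, and set $U_{n,i}=\{Z:N_\eta(Z)\subseteq T'_{n,i}\}$. The first conclusion follows from the triangle inequality. The second holds because $Z\in N_\eta(X)$ implies $X\in N_\eta(Z)$. ∎

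In the situation of Lemma 4, put $E^*=\bigcup_nU_{n,1-A(n)}$. Then
$$\text{every }Z\in N_\delta(X)\setminus E^*\text{ computes }A,\tag{3}$$
because $A(n)$ is the unique $i$ with $Z\in U_{n,i}$.

**Proof of Theorem (a).** Let $A\in\mathcal I_\varepsilon(X)$ with $\varepsilon\ge1/4$, and apply Lemma 4. Since $\delta>1/2$, the strong law of large numbers gives $\mu(N_\delta(X)\mid X{\restriction}j)\to1$. By (F1) and Lemma 3, $\mu(E^*\mid X{\restriction}j)\to0$. So $N_\delta(X)\setminus E^*$ has positive measure, and $A$ is computable by (3) and (F5). ∎

The next lemma goes in the other direction. It abstracts the use of the triangle inequality in [HJKS, Corollary 3.10].

**Lemma 5.** Let $X$ be random, $d(D,X)\le\varepsilon$, and $\delta>2\varepsilon$ rational. Let $Q$ be a $\Pi^0_1(D)$ class containing $X$. If every random member of $Q\cap N_\delta(X)$ computes $A$, then $A\le_TD$.

*Proof.* After replacing an initial segment of $D$ by that of $X$, we may assume $D\in N_{\delta/2}(X)$. Let $P$ be a $\Pi^0_1$ class of random sequences containing $X$. The $\Pi^0_1(D)$ class $P\cap Q\cap N_{\delta/2}(D)$ contains $X$ and is contained in $N_\delta(X)$. Apply (F5). ∎

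**Lemma 6.** If $X$ is random, then every $A\in\mathcal I_\varepsilon(X)$ is computable from a c.e. member of $\mathcal I_\varepsilon(X)$.

*Proof.* By (F1), we can take $\hat A$ as in (F4). Let $d(D,X)\le\varepsilon$. Since $A\le_TD$, the complement $Q$ of $E^*$ is $\Pi^0_1(D)$, and it contains $X$. By (3), every random member of $Q\cap N_\delta(X)$ computes $A$, and hence $\hat A$. Lemma 5 gives $\hat A\le_TD$. ∎

## 4. The lower bounds

The inclusions $\supseteq$ in (b) and (c) follow from the next proposition and the continuity of $h$. Covering codes were applied to related questions about effective dimension in [GMSW].

**Proposition 7.** Let $r\ge0$ be rational, with $r+2\varepsilon<1/2$. There is a random $X$ such that $\mathcal B_p\subseteq\mathcal I_\varepsilon(X)$ whenever
$$p<\frac{1-h(r+2\varepsilon)}{1-h(r)}.$$
For $r=0$ one can take $X=\Omega$.

*Proof.* **The codes.** For $j\ge1$, find by search a linear code $C_j\subseteq\mathbb F_2^j$ of least dimension $k_j$ such that every word is within Hamming distance $rj$ of $C_j$. Then
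$$1\le k_j\le(1-h(r))j+O(\log(j+1)).$$

We recall the standard proof of the upper bound [CHLL]. If a linear code $C$ leaves a fraction $u$ of the words uncovered, then $C\cup(C+v)$ leaves a fraction $u^2$ uncovered, on average over $v$. The code $\{0\}$ covers a fraction $c\ge2^{-(1-h(r))j-O(\log(j+1))}$. After $\lceil\log(j/c)\rceil$ greedy steps, the uncovered fraction is at most $e^{-j}<2^{-j}$, and so is zero.

**The oracle.** Effectively choose a bijection $g_j:2^{k_j}\to C_j$, and a list $(e_j(v))_{v\in2^{j-k_j}}$ of coset representatives of weight at most $rj$. Then $(u,v)\mapsto g_j(u)+e_j(v)$ is a bijection onto $2^j$. For $r=0$, take $g_j$ to be the identity.

Let $Y$ be random relative to $\Omega$. Write $\Omega=u_1u_2\cdots$ and $Y=v_1v_2\cdots$ with $|u_j|=k_j$ and $|v_j|=j-k_j$. (If $r=0$, all $v_j$ are empty and $Y$ is not used.) Let $X$ be the concatenation of the words $g_j(u_j)+e_j(v_j)$. It is the image of the random sequence $\Omega\oplus Y$ under a computable measure-preserving map, so it is random.

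**The test.** Given $p$, choose a rational $\delta>2\varepsilon$ with $r+\delta<1/2$ and $p(1-h(r))<1-h(r+\delta)$.

For $\upsilon\in2^k$, let $t$ be greatest with $k_1+\dots+k_t\le k$, and let $m=1+\dots+t$. Then $k\le(1-h(r)+o(1))m$ as $k\to\infty$. Apply $g_1,\dots,g_t$ to successive pieces of $\upsilon$ to get a word of length $m$. Let $R_\upsilon$ be the class of sequences whose first $m$ bits are within Hamming distance $(r+\delta)m$ of this word. Then
$$\mu(R_\upsilon)\le2^{-(1-h(r+\delta))m}=O(2^{-pk}),\qquad N_\delta(X)\subseteq R_{\Omega\restriction k}.$$

For $s>n$, let $k(n,s)$ be the $k$ with $2^{-k-1}<\Omega_s-\Omega_n\le2^{-k}$. Put
$$V_n=\bigcup_{s>n}R_{\Omega_s\restriction k(n,s)}.$$
For fixed $n$, at most two strings of each length $k$ occur as indices here, and only if $2^{-k}<2(\Omega-\Omega_n)$. So $\mu(V_n)=O((\Omega-\Omega_n)^p)$. Since $k(n,s)$ is eventually constant in $s$, we also have $N_\delta(X)\subseteq V_n$.

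By (F3), applied to the classes $\bigcap_{i\le n}V_i$, every random member of $N_\delta(X)$ computes every $A\in\mathcal B_p$. Lemma 5 with $Q=2^\omega$ finishes the proof. ∎

## 5. Isoperimetry with a forbidden set

Harper's theorem suggests that a set of measure $2^{-k}$ has a $\gamma$-neighbourhood of measure at least about $2^{-\lambda(\gamma)k}$. We need such a bound after deleting a forbidden set, which may be much larger than the neighbourhood itself.

To get it, we construct a perturbation that changes few bits but has the same effect on distributions as independent noise. The coordinatewise coupling is in the spirit of Marton [Ma]. See [PS] for related uses of noise and entropy inequalities.

For an integer $b\ge2$ put
$$\ell=b^3,\qquad L=b^6,\qquad I_j=[j^3,(j+1)^3)\quad(b\le j<b^2).$$
The blocks $I_j$ partition $[\ell,L)$. Let $M=\prod_j(|I_j|+1)$, so that $\log M=O(b^2\log b)=o(\ell)$.

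Let $\mathsf K_b$ be the following Markov kernel on $2^L$. Independently for each block $I_j$, choose $w\in\{0,\dots,|I_j|\}$ uniformly, and flip a uniformly chosen $w$-element subset of $I_j$. This kernel has computable rational entries and preserves the uniform distribution.

**Lemma 8.** Fix $0<\gamma<1/2$, $\beta>\gamma$ and $0<\alpha<1$. There are numbers $\xi_b\to0$ such that the following holds for all large $b$.

Let $\rho\in2^\ell$, and let $S\subseteq2^L$ be a nonempty set of extensions of $\rho$. Let $F\subseteq2^L$ satisfy $\mathsf K_b(\tau,F)\le\alpha^\ell$ for all $\tau\in S$. Put
$$V=\{z\in2^L\setminus F: z\succeq\rho\text{ and }z\in N_\beta(\tau)\text{ for some }\tau\in S\}.$$
Then $V\neq\emptyset$ and
$$(1-\xi_b)\log\frac1{\mu(V)}\le\lambda(\gamma)\log\frac1{\mu(S)}+2\ell .$$
If $S$ is a singleton, then $\lambda(\gamma)$ can be replaced by $1-h(\gamma)$.

*Proof.* Let $Y$ be uniformly distributed on $S$. We modify its blocks one at a time, in increasing order, and call the final string $Z$. Let $w_j$ be the number of bits changed in $I_j$. The *history* before block $j$ is $\mathbf w=(w_b,\dots,w_{j-1})$.

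Call the process *admissible* if for each $j$, conditionally on each history of positive probability, the following hold.

- **(P1)** For some $\theta\in[0,1]$, the distribution of the string after block $j$ is treated equals the distribution obtained by instead flipping each bit of $I_j$ independently with probability $(1-\theta)/2$.
- **(P2)** The expectation of $w_j$ is at most $\gamma|I_j|$.

**Step 1: an admissible process usually ends in $V$.** Under independent flips with a common probability, a given pattern of $w$ flips in $I_j$ has probability at most $1/\binom{|I_j|}{w}$. This is $|I_j|+1$ times its probability under the $j$th factor of $\mathsf K_b$. Applying (P1), averaging over histories and inducting on $j$, we get
$$\Pr(Z=z)\le M\,\mathbb E\,\mathsf K_b(Y,\{z\})\qquad\text{for all }z.$$
Hence $\Pr(Z\in F)\le M\alpha^\ell=o(1)$.

We have $0\le w_j\le|I_j|$ and $\sum_{j\le t}|I_j|^2=O(t^5)$. So (P2) and the Azuma–Hoeffding inequality give
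$$\Pr\Big(\sum_{j=b}^tw_j>\gamma(t+1)^3+\tfrac{\beta-\gamma}2t^3\Big)\le e^{-ct},$$
where $c>0$ depends only on $\beta-\gamma$. The sum of these bounds over $t\ge b$ is $o(1)$.

Suppose none of these events occurs and $b$ is large. Then $d_n(Y,Z)\le\beta t^3\le\beta n$ whenever $t^3<n\le(t+1)^3$, so $Z\in N_\beta(Y)$. Therefore $\Pr(Z\in V)\ge1-\xi_b$, where $\xi_b\to0$ does not depend on $\rho$, $S$ or $F$.

Write $H$ for Shannon entropy. Since $H(Z)\le1+\Pr(Z\in V)\log|V|+\Pr(Z\notin V)L$, we obtain
$$(1-\xi_b)\log\frac1{\mu(V)}\le L-H(Z)+1.\tag{4}$$

If $S$ is a singleton, flip each bit in $[\ell,L)$ independently with probability $\gamma$. This is admissible, and $H(Z)=h(\gamma)(L-\ell)$. So (4) proves the last assertion of the lemma.

**Step 2: the process for general $S$.** Put $\varphi(s)=1-h((1-s)/2)$ for $s\in[-1,1]$. This function is even and convex, and it restricts to an increasing homeomorphism of $[0,1]$. By (F6), $y\mapsto\varphi(\theta\varphi^{-1}(y))$ is concave for each $\theta\in[0,1]$.

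Fix $j$ and a history. All probabilities and entropies in this step are conditional on that history. Given a parameter $\theta$, treat the coordinates $i\in I_j$ in increasing order, as follows.

Let $Z'$ be the current string, and let $s_i$ be the conditional expectation of $(-1)^{Z'(i)}$ given all the other bits of $Z'$. If $(-1)^{Z'(i)}s_i>0$, flip bit $i$ with probability $(1-\theta)|s_i|/(1+|s_i|)$. Otherwise leave it alone.

Given the other bits, a flip occurs with probability $(1-\theta)|s_i|/2$, and the conditional expectation changes from $s_i$ to $\theta s_i$. An independent flip with probability $(1-\theta)/2$ has the same effect on the distribution of the string. This proves (P1). Moreover,
$$\mathbb E\varphi(s_i)=1-H(Z'(i)\mid\text{the other bits of }Z'),\tag{5}$$
and treating coordinate $i$ raises the entropy of the string by $\mathbb E\varphi(s_i)-\mathbb E\varphi(\theta s_i)$.

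It remains to choose $\theta$. Define $\bar s=\bar s(\theta)\in[0,1]$ by
$$\varphi(\bar s)=\frac1{|I_j|}\sum_{i\in I_j}\mathbb E\varphi(s_i).$$
The distribution of each intermediate string depends continuously on $\theta$. By (5), so does $\bar s$. If $\bar s(0)\le2\gamma$, take $\theta=0$. Otherwise use the intermediate value theorem to choose $\theta$ with $(1-\theta)\bar s(\theta)=2\gamma$. In both cases,
$$(1-\theta)\bar s\le2\gamma,\qquad\theta\bar s=(\bar s-2\gamma)_+.$$

By convexity of $\varphi$, the average of the numbers $\mathbb E|s_i|$ is at most $\bar s$. So $\mathbb Ew_j\le|I_j|(1-\theta)\bar s/2\le\gamma|I_j|$, which is (P2). By the concavity noted above,
$$\frac1{|I_j|}\sum_{i\in I_j}\mathbb E\varphi(\theta s_i)\le\varphi(\theta\bar s)=\varphi((\bar s-2\gamma)_+)\le\lambda(\gamma)\varphi(\bar s).$$
The last inequality is trivial if $\bar s\le2\gamma$. Otherwise it is the definition of $\lambda$ with $r=(1-\bar s)/2$. Thus treating the block raises the entropy by at least $(1-\lambda(\gamma))\sum_{i\in I_j}\mathbb E\varphi(s_i)$.

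**Step 3: adding up the gains.** Let
$$\Delta_i=1-H\big(Y(i)\mid Y(i+1),\dots,Y(L-1)\big).$$
Then $0\le\Delta_i\le1$, and $\Delta:=\sum_{i<L}\Delta_i=L-H(Y)=\log(1/\mu(S))$.

Just before coordinate $i$ is treated, the current string agrees with $Y$ at all coordinates $\ge i$. Conditioning cannot increase entropy, so by (5) the average of $\mathbb E\varphi(s_i)$ over histories is at least $\Delta_i$.

Appending $w_j$ to the history lowers the conditional entropy of the string given the history by at most $\log(|I_j|+1)$. Summing over the blocks gives
$$H(Z)\ge H(Z\mid w_b,\dots,w_{b^2-1})\ge H(Y)+(1-\lambda(\gamma))(\Delta-\ell)-\log M.$$
Hence $L-H(Z)\le\lambda(\gamma)\Delta+\ell+\log M$. Now apply (4). ∎

## 6. The upper bounds

We prove the inclusions $\subseteq$ in (b) and (c). Let $\varepsilon<1/4$, let $X$ be random, and let $A\in\mathcal I_\varepsilon(X)$. By Lemma 6 and (F2), we may assume that $A$ is c.e.

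Take $\delta,\eta,U_{n,i}$ from Lemma 4. Fix rationals $2\varepsilon<\gamma<\beta<\delta$ with $\gamma<1/2$. Define
$$E=\bigcup_{m\in A}U_{m,0},\qquad G_n=\{Z:\forall m\le n\ (m\in A\text{ or }Z\in U_{m,0})\},$$
$$W_n=\{Y:N_\delta(Y)\subseteq G_n\}.$$
These classes are uniformly $\Sigma^0_1$ because $A$ is c.e. The $G_n$ decrease, $X\in W_n$ for all $n$, and $E\cap N_\eta(X)=\emptyset$. We will bound $\mu(G_n\setminus E)$ from below, and use this measure to pay for changes in $A$.

For a string $\upsilon$, let $n(\upsilon)$ be the least $n$ with $\Omega_n\ge0.\upsilon$. This is a partial computable function. Put $n_k=n(\Omega{\restriction}k)$. The sequence $(n_k)$ is nondecreasing and unbounded, and $\Omega-\Omega_{n_k}\le2^{-k}$.

### 6.1. Passing to finite strings

As before, $\ell=b^3$ and $L=b^6$. Define uniformly c.e. sets
$$S_{b,n}=\{\tau\in2^L:\mu(G_n\mid z)>3/4\text{ for all }z\in N_\beta(\tau)\}.$$
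For $\tau\in2^L$ and $z\in N_\beta(\tau)$, Lemma 2 applies with radius $\delta-\beta$ to the classes $\{zY:\tau Y\in W_n\}$ and $[z]\setminus G_n$. Therefore
$$\mu(W_n\mid\tau)>4e^{-(\delta-\beta)^2L}\ \Longrightarrow\ \tau\in S_{b,n}.\tag{6}$$

By Lemma 3, fix a rational $\alpha\in(0,1)$ with $2\mu(E\mid X{\restriction}j)\le\alpha^{2j}$ for all large $j$. Enumerate into $F_b$ the strings $z\in2^L$ with $\mu(E\mid z)>1/2$, truncating at $\alpha^{2\ell}$ above each $\rho\in2^\ell$. Then $\mu(F_b)\le\alpha^{2\ell}$. By Markov's inequality, for large $b$ nothing is lost above $X{\restriction}\ell$.

The sets
$$F_b^+=\{\tau\in2^L:\mathsf K_b(\tau,F_b)>\alpha^\ell\}$$
are uniformly c.e. Since $\mathsf K_b$ preserves $\mu$, we have $\mu(F_b^+)\le\alpha^\ell$. So they form a Solovay test, and $X{\restriction}L\notin F_b^+$ for large $b$.

Suppose $b$ is large and $S\subseteq S_{b,n}\setminus F_b^+$ is a nonempty set of extensions of $X{\restriction}\ell$. Then Lemma 8 applies to $S$ and $F_b$. Each $z$ in the resulting set $V$ has $\mu(G_n\mid z)>3/4$ and $\mu(E\mid z)\le1/2$. Hence
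$$\mu(G_n\setminus E)\ge\mu(V)/4.\tag{7}$$

### 6.2. An arbitrary random $X$

Put $k=b^4$. For every $\upsilon\in2^k$ with $n(\upsilon)$ defined, and every $\tau\in2^L$, truncate $W_{n(\upsilon)}\cap[\tau]$ at $2^{-2k}$. The union of these classes has measure at most $2^{-k}$, so as $b$ varies we get a Solovay test. Since $X\in W_{n_k}$, it follows that $\mu(W_{n_k}\mid X{\restriction}L)>2^{-2k}$ for large $b$. As $k=o(L)$, (6) gives
$$X{\restriction}L\in S_{b,n_k}\qquad\text{for all large }b.\tag{8}$$

Let $S$ be the set of extensions of $X{\restriction}\ell$ in $S_{b,n_k}\setminus F_b^+$. We claim that $\mu(S)>2^{-k-\ell-b}$ for large $b$.

Define a c.e. set $O_b\subseteq2^L$ as follows, writing $[s]$ for stage-$s$ approximations. For each $\upsilon\in2^k$ with $n(\upsilon)$ defined, each $\rho\in2^\ell$ and each stage $s$, put $S_{b,n(\upsilon)}[s]\cap[\rho]$ into $O_b$ provided that
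$$\mu\big((S_{b,n(\upsilon)}[s]\cap[\rho])\setminus F_b^+[s]\big)\le2^{-k-\ell-b}.$$
The sets contributed by a fixed pair $(\upsilon,\rho)$ are nested. Their union therefore has measure at most $2^{-k-\ell-b}$ outside $F_b^+$. So $\mu(O_b)\le2^{-b}+\alpha^\ell$, and $(O_b)$ is a Solovay test.

If $\mu(S)\le2^{-k-\ell-b}$, then the proviso holds for $\upsilon=\Omega{\restriction}k$ and $\rho=X{\restriction}\ell$ once the finite sets involved have settled. By (8), this puts $X{\restriction}L$ into $O_b$. That happens for only finitely many $b$, which proves the claim.

Since $\ell+b=o(k)$, Lemma 8 and (7) yield
$$\mu(G_{n_k}\setminus E)\ge2^{-(\lambda(\gamma)+o(1))k}\qquad(k=b^4,\ b\to\infty).\tag{9}$$

### 6.3. The case $X=\Omega$

For each $\tau\in2^L$ with $n(\tau)$ defined, truncate $W_{n(\tau)}\cap[\tau]$ at $L^{-2}$. The union has measure at most $L^{-2}$, so again we get a Solovay test. Thus $\mu(W_{n_L}\mid\Omega{\restriction}L)>L^{-2}$ for large $b$.

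By (6), we may take $S=\{\Omega{\restriction}L\}$ and $n=n_L$ in (7). The singleton case of Lemma 8 gives
$$\mu(G_{n_k}\setminus E)\ge2^{-(1-h(\gamma)+o(1))k}\qquad(k=b^6,\ b\to\infty).\tag{10}$$

### 6.4. Paying for the changes in $A$

For (b), put $k_b=b^4$ and choose a rational $p$ with $\lambda(\gamma)<p<\lambda(2\varepsilon)$. For (c), put $k_b=b^6$ and choose a rational $p$ with $1-h(\gamma)<p<1-h(2\varepsilon)$. In either case it remains to show that $A\in\mathcal B_p$.

Given a large $n$, take $b$ with $n_{k_{b-1}}<n\le n_{k_b}$. Since $k_b/k_{b-1}\to1$, (9) or (10) gives
$$\mu(G_n\setminus E)\ge\mu(G_{n_{k_b}}\setminus E)\ge2^{-pk_{b-1}}\ge(\Omega-\Omega_n)^p.$$
Say this holds for all $n\ge n^*$.

Define clopen classes $E[s]$ and $G_n[s]$ by using the stage-$s$ enumerations $A[s]$ and $U_{m,0}[s]$ in the definitions of $E$ and $G_n$. Then $\mu(G_n[s]\setminus E[s])\to\mu(G_n\setminus E)$. Since $\Omega_{i+1}<\Omega$, we can compute stages $s_0<s_1<\cdots$ such that
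$$\mu(G_n[s_i]\setminus E[s_i])>(\Omega_{i+1}-\Omega_n)^p\qquad\text{whenever }n^*\le n\le i.$$

Consider the approximation $A_i=A[s_i]$. Suppose the least change from $A_i$ to $A_{i+1}$ is at $n$, where $n^*\le n\le i$. Then $n\in A[s_{i+1}]\setminus A[s_i]$, so
$$G_n[s_i]\subseteq U_{n,0}[s_i]\subseteq E[s_{i+1}].$$
The cost $(\Omega_{i+1}-\Omega_n)^p$ of this change is therefore less than $\mu(E[s_{i+1}]\setminus E[s_i])$. These measures sum to at most $1$.

There are only finitely many changes below $n^*$, and a least change at $n>i$ costs nothing. Hence $A\in\mathcal B_p$. This completes the proof of the Theorem. ∎

## References

Numbered statements in [HJKS], [GMN] and [GMNT] are cited from the arXiv versions.

- **[BGKNT]** L. Bienvenu, N. Greenberg, A. Kučera, A. Nies, D. Turetsky, *Coherent randomness tests and computing the K-trivial sets*, J. Eur. Math. Soc. 18 (2016), 773–812.
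- **[CHLL]** G. Cohen, I. Honkala, S. Litsyn, A. Lobstein, *Covering Codes*, North-Holland, 1997.
- **[DH]** R. Downey, D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
- **[GMN]** N. Greenberg, J. S. Miller, A. Nies, *Computing from projections of random points*, arXiv:1707.00256.
- **[GMNT]** N. Greenberg, J. S. Miller, A. Nies, D. Turetsky, *Martin-Löf reducibility and cost functions*, arXiv:1707.00258.
- **[GMSW]** N. Greenberg, J. S. Miller, A. Shen, L. B. Westrick, *Dimension 1 sequences are close to randoms*, arXiv:1709.05266.
- **[HJKS]** D. Hirschfeldt, C. Jockusch, R. Kuyper, P. Schupp, *Coarse reducibility and algorithmic randomness*, J. Symb. Log. 81 (2016), 1028–1046; arXiv:1505.01707.
- **[Ku]** A. Kučera, *Measure, $\Pi^0_1$-classes and complete extensions of PA*, Lecture Notes in Math. 1141 (1985), 245–259.
- **[Ma]** K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986), 445–446.
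- **[McD]** C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics 1989, 148–188.
- **[PS]** G. Posobin, A. Shen, *Random noise increases Kolmogorov complexity and Hausdorff dimension*, arXiv:1808.04626.
- **[WZ]** A. Wyner, J. Ziv, *A theorem on the entropy of certain binary sequences and applications I*, IEEE Trans. Inform. Theory 19 (1973), 769–772.
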